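\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}[block]{\small\bfseries\filcenter}{\thesection}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[thm]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\Hess}{Hess}

\title{Toric Scalar-flat K\"ahler Surfaces with Mixed-type Ends\\ via a Poisson Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
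Feng showed that the complement of disjoint compact invariant curves in a strictly unbounded toric symplectic $4$-manifold carries complete toric scalar-flat K\"ahler metrics, with cusps along the curves and an end of ALE or Taub-NUT type at infinity. We give a short, self-contained proof. The moment map is defined as the Poisson integral of a path that runs along the boundary of the moment polytope and jumps across the edges to be removed.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a toric symplectic $4$-manifold whose moment polytope $P$ has finitely many edges, two of which are unbounded and not parallel. Such an $X$ is called \textit{strictly unbounded}. After work of Joyce \cite{Joy95}, Calderbank-Singer \cite{CS04} and Donaldson \cite{Don09a,Don09b}, Abreu and Sena-Dias \cite{AS12} found on every such $X$ an asymptotically locally Euclidean (ALE) toric scalar-flat K\"ahler metric, together with a two-parameter family of deformations of Taub-NUT type. A scalar-flat metric on $\C^2\setminus\{0\}$ with one cusp and one Euclidean end appears in Fu-Yau-Zhou \cite{FYZ16}. The main theorem of Feng \cite[Theorem 1.1]{Fen24} generalizes both, and the purpose of this article is to give it a simpler proof.

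\begin{thm}[Theorem~\ref{construction} + Theorem~\ref{asymptotics}]\label{main}
Let $X$ be strictly unbounded, and let $D=D_1+\dots+D_m$ be a sum of pairwise disjoint, compact, torus-invariant prime divisors. Then $X\setminus D$ carries the following complete toric scalar-flat K\"ahler metrics, all of Poincar\'e type along $D$:
\begin{itemize}
\item a metric whose remaining end is ALE;
\item a two-parameter family of metrics whose remaining end is asymptotic to a generalized or an exceptional Taub-NUT metric.
\end{itemize}
In each case the complex structure is equivariantly biholomorphic to the standard one on $X\setminus D$.
\end{thm}

Compactness of the $D_i$ is the standing assumption of \cite[Section 3]{Fen24}; it is what separates the cusps from the remaining end.

\medskip

The proof in \cite{Fen24} starts from a closed formula for the gradient of the symplectic potential. Its Jacobian is compared term by term with that of \cite{AS12}, whose positivity rests in turn on a lemma of Joyce. The constants in the formula are then fitted to $P$ one edge at a time, and further identities among them are needed at each cusp. The exceptional ends are treated by comparison with work of Weber.

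\medskip

We start instead from the boundary of $P$. Let $\gamma:\R\to\partial P$ travel along the edges at unit lattice speed, except that it \textit{jumps} across the edges of $D$. For a vector $w$ in the asymptotic cone of $P$, we take as moment map
\begin{equation}\label{x}
x(H,r)=\int_{\R}\frac{r^2\,\gamma(t)\,dt}{2\big((H-t)^2+r^2\big)^{3/2}}+\frac{r^2}{4}\,w,\qquad H\in\R,\ r>0.
\end{equation}
The integral is an average of points of $\partial P$, so there are no constants to fit. The Jacobian of $x$ is an integral whose integrand is non-negative because $P$ is convex. Finally, near each point of $\R$, and near infinity, $\gamma$ agrees with a path made of two rays. One identity, \eqref{xlocal}, therefore describes the edges, the vertices, the cusps and all three kinds of end. We use no existence or asymptotic result from the papers above. On the remaining end we estimate the whole metric tensor, whereas \cite{Fen24} compares the conformal factors of the quotient metrics.

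\medskip

The metrics themselves are Feng's (Remark~\ref{same}), and several of our tools are known. The division into Jacobian, global coordinates and boundary behavior is that of \cite{AS12}. Superposing solutions attached to points of the line $r=0$, and expanding the determinant over pairs of such points, go back to \cite{Joy95,CS04}. Weber \cite{Web15,Web23} studies the moment map through its piecewise linear boundary values, and our coordinates at infinity are, up to scale, the quadratic coordinates of \cite{Web22}. Dividing a difference of moment maps by $r^2$ is a step in the uniqueness proofs of \cite{Web15,SD21}. Lemmas~\ref{jacobian} and~\ref{diffeo} are an analogue of the Rad\'o-Kneser-Choquet theorem on planar harmonic maps, where a jump in the boundary data likewise opens into a segment \cite{Dur04}.

\paragraph{Outline of the article.} Section~\ref{prelim} fixes notation and recalls a boundary criterion and Donaldson's ansatz. Theorem~\ref{main} is proved in Section~\ref{constr}. The boundary criterion is essentially known and is quoted in \cite{Fen24}. Since its cusp part was published for compact manifolds, we prove it directly in the Appendix.

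\section{Preliminaries}\label{prelim}

Write $(v_1,v_2)^\perp=(-v_2,v_1)$, so that $\langle v^\perp,v'\rangle=\det(v,v')$. Orient $\partial P$ with $P$ on its left. Let $E_1,\dots,E_d$ be the edges in order, and $e_1,\dots,e_d$ their primitive integral direction vectors. The interior normals are $\nu_i=e_i^\perp$, and $P$ is cut out by inequalities $\ell_i(x)=\langle\nu_i,x\rangle+\lambda_i\ge0$. The Delzant condition, convexity and strict unboundedness give
\begin{equation}\label{convex}
\det(e_i,e_{i+1})=1,\qquad \det(e_i,e_j)>0\quad\text{for } i<j.
\end{equation}
Put $n=\det(e_1,e_d)$. For a bounded edge $E_k$, let $\Lambda_k>0$ be its lattice length, so that its endpoints differ by $\Lambda_ke_k$, and put $n_k=\det(e_{k-1},e_{k+1})$. Then $\nu_{k-1}+\nu_{k+1}=n_k\nu_k$. The components of $D$ lie over the edges $E_k$, $k\in I$, where $I\subset\{2,\dots,d-1\}$ contains no two consecutive indices.

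\medskip

We use the standard description of toric K\"ahler metrics; see \cite{Gui94}, \cite{KL15} and \cite[Section 2]{AS12}. Over the interior $P^\circ$ there are action-angle coordinates $(x,\theta)$, with $\theta\in\T^2=\R^2/2\pi\mathbb{Z}^2$ and $\omega=\sum dx_j\wedge d\theta_j$. A \textit{symplectic potential} is a function $u\in C^\infty(P^\circ)$ with positive definite Hessian $(u_{ij})$. Writing $(u^{ij})$ for the inverse matrix, it defines the K\"ahler metric
\[
g_u=\sum u_{ij}\,dx_i\,dx_j+\sum u^{ij}\,d\theta_i\,d\theta_j,
\]
with holomorphic coordinates $\xi+\ii\theta$, where $\xi=\nabla u$. Let $X_\C\supset(\C^*)^2$ be the complex toric surface of $P$, and let $\Psi_u=\exp(\xi+\ii\theta)\in(\C^*)^2$. For Guillemin's potential $u_P=\frac12\sum\ell_i\log\ell_i$, this map extends to a diffeomorphism $X\to X_\C$. It defines the standard complex structure of $X$, and carries $\omega$ to a K\"ahler form $\omega_0$.

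\begin{definition}[\cite{Auv17}, in the form of {\cite[Definition 1.1]{AAS21}}]\label{PT}
A K\"ahler form $\omega_0+\ii\partial\bar\partial\varphi$, with $\varphi\in C^\infty(X_\C\setminus D)$, is of \textbf{Poincar\'e type} along $D$ if the following holds near each point of $D$. In holomorphic coordinates with $D=\{Z_1=0\}$, and with $T=-\log|Z_1|$, the metric is quasi-isometric to
\[
g_{\rm cusp}=\frac{|dZ_1|^2}{|Z_1|^2\,T^2}+|dZ_2|^2,
\]
we have $\varphi=O(\log T)$, and all covariant derivatives of $\varphi$ of positive order are bounded with respect to $g_{\rm cusp}$.
\end{definition}

\begin{prop}[boundary criterion]\label{criterion}
Let $u$ be a symplectic potential. Suppose that, for some $\alpha_k>0$ and $\beta_k\in\R$,
\begin{enumerate}
\item[\rm(B1)] $u-\frac12\sum_{i\notin I}\ell_i\log\ell_i-\sum_{k\in I}(\beta_k\ell_k-\alpha_k)\log\ell_k$ is smooth on $P$;
\item[\rm(B2)] $\det(\Hess u)\prod_{i\notin I}\ell_i\prod_{k\in I}\ell_k^2$ is smooth and positive on $P$;
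\item[\rm(B3)] $\max\big(\langle\xi,e_d\rangle,\langle\xi,-e_1\rangle\big)\to+\infty$ as $|x|\to\infty$.
\end{enumerate}
Then $g_u$ extends to a smooth K\"ahler metric on $(X\setminus D,\omega)$, and $\Psi_u$ extends to a biholomorphism onto $X_\C\setminus D$, under which $g_u$ is of Poincar\'e type along $D$.
\end{prop}

Away from $D$ this is Abreu's criterion \cite{Abr01}. Along $D$, (B1) and (B2) describe the class $S_{\alpha,\beta}$ of Apostolov-Auvray-Sektnan \cite{AAS21}. Condition (B3) only serves to make $\Psi_u$ onto.

\medskip

Next we recall the local ansatz, written in terms of the moment map. On $\h=\{(H,r):r>0\}$ consider the equation
\begin{equation}\label{pde}
F_{HH}+F_{rr}=F_r/r.
\end{equation}
It says that the $1$-form $(F_H\,dr-F_r\,dH)/r$ is closed. We write $F^*$ for a primitive of this form. For example, $H^*=\log r$ and $(r^2)^*=-2H$.

\begin{thm}[\cite{Joy95,Don09a}]\label{ansatz}
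Let $x:\h\to P^\circ$ be a diffeomorphism which solves \eqref{pde}, with $V=\det(x_H,x_r)/r>0$. Then $\xi=(x^*)^\perp$ is the gradient of a symplectic potential $u$, we have $\det(\Hess u)=r^{-2}$, and
\begin{equation}\label{metric}
g_u=V(dH^2+dr^2)+V^{-1}\big(\langle x_H,d\theta\rangle^2+\langle x_r,d\theta\rangle^2\big)
\end{equation}
is scalar-flat.
\end{thm}

\begin{proof}
From $r\xi_H=-x_r^\perp$ and $r\xi_r=x_H^\perp$ we get $\sum d\xi_j\otimes dx_j=V(dH^2+dr^2)$. This tensor is symmetric and positive, which gives $u$, the determinant and \eqref{metric}. The volume form is $r^2\,d\xi\,d\theta$, so the scalar curvature is a constant multiple of $\Delta\log r$. On invariant functions $\Delta=V^{-1}(\partial_H^2+\partial_r^2+r^{-1}\partial_r)$, and hence $\Delta\log r=0$.
\end{proof}

We solve \eqref{pde} with its Poisson kernel. Put $\rho_t=\sqrt{(H-t)^2+r^2}$ and $K_t=r^2/(2\rho_t^3)$. The function $\rho_t$ solves \eqref{pde}, hence so does $K_t=\frac12\partial_t^2\rho_t$, and so does
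\begin{equation}\label{poisson}
\Po f=\int_\R f(t)K_t\,dt=\int_\R f(H+r\sigma)\,\frac{d\sigma}{2(1+\sigma^2)^{3/2}}
\end{equation}
for any piecewise continuous $f$ of at most linear growth. The kernel is positive and $\Po1=1$. Set
\[
\rho=\rho_0,\qquad A=\tfrac12(\rho+H),\qquad B=\tfrac12(\rho-H),
\]
so that $H=A-B$, $r^2=4AB$ and $\rho=A+B$. Direct integration gives the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
f&\max(t,0)&\max(-t,0)&\mathbf 1_{t>0}&\mathbf 1_{t<0}\\ \hline
\Po f&A&B&A/\rho&B/\rho\\
2(\Po f)^*&\log B&-\log A&-1/\rho&1/\rho
\end{array}
\end{equation}

\section{Construction of the metrics of Poincar\'e type}\label{constr}

Put $t_0=-\infty$ and $t_d=+\infty$, and choose $t_1\le\dots\le t_{d-1}$ so that, for $1<i<d$,
\[
t_i-t_{i-1}=\Lambda_i\ \text{ if } i\notin I,\qquad t_i=t_{i-1}\ \text{ if } i\in I.
\]
Let $\gamma:\R\to\partial P$ run through $E_i$ with velocity $e_i$ during $(t_{i-1},t_i)$, for each $i\notin I$. For $k\in I$, it then jumps at time $t_k$ from one endpoint of $E_k$ to the other. Fix
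\[
w=ae_d-be_1,\qquad a,b\ge0.
\]
By \eqref{convex}, $\langle\nu_i,w\rangle=\det(e_i,w)\ge0$ for all $i$.

\begin{thm}\label{construction}
The map $x=\Po\gamma+\frac14r^2w$ satisfies the hypotheses of Theorem~\ref{ansatz}, and its potential satisfies {\rm(B1)--(B3)} with $\alpha_k=\Lambda_k/2$ and $\beta_k=n_k/2$. It therefore defines a toric scalar-flat K\"ahler metric $g$ on $X\setminus D\cong X_\C\setminus D$, of Poincar\'e type along $D$.
\end{thm}

\begin{proof}
We already know that $x$ solves \eqref{pde}. The next two lemmas verify the other hypotheses of Theorem~\ref{ansatz}.

\begin{lem}\label{jacobian}
We have $\det(x_H,x_r)>0$ on $\h$.
\end{lem}

\begin{proof}
Write $d\gamma=e(t)\,d\mu(t)$, where $\mu$ is Lebesgue measure plus a mass $\Lambda_k$ at each $t_k$, $k\in I$, and $e(t)$ is the direction vector of the edge traversed or jumped at time $t$. Since $\partial_HK_t=-\partial_tK_t$ and $r\partial_rK_t=-\partial_t\big((t-H)K_t\big)$, integration by parts gives
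\[
x_H=\int K_t\,e(t)\,d\mu(t),\qquad rx_r=\int(t-H)K_t\,e(t)\,d\mu(t)+\frac{r^2}{2}w.
\]
Both integrals converge absolutely. Take the determinant and symmetrize the double integral:
\[
2r\det(x_H,x_r)=\iint(t-t')\det\big(e(t'),e(t)\big)K_{t'}K_t\,d\mu(t')\,d\mu(t)+r^2\!\int\det\big(e(t),w\big)K_t\,d\mu(t).
\]
By \eqref{convex} both integrands are non-negative, and the first is positive when $t'<t_1$ and $t>t_{d-1}$.
\end{proof}

\begin{lem}\label{diffeo}
The map $x$ is a diffeomorphism from $\h$ onto $P^\circ$.
\end{lem}

\begin{proof}
For every $i$ we have $\ell_i(x)=\Po(\ell_i\circ\gamma)+\frac14r^2\langle\nu_i,w\rangle>0$, so $x$ maps into $P^\circ$. For each $t_*\in\R$, both one-sided limits of $\gamma$ at $t_*$ lie on a common edge $E_i$. Dominated convergence in \eqref{poisson} then gives $\ell_i(x)\to0$ as $(H,r)\to(t_*,0)$. Also $(\ell_1+\ell_d)(\gamma(t))\ge n|t|-c$ for some constant $c$, and $\Po|t|=\rho$, so $(\ell_1+\ell_d)(x)\ge n\rho-c$. Hence the local diffeomorphism $x:\h\to P^\circ$ is proper, and so it is a covering map. As $P^\circ$ is simply connected, $x$ is a diffeomorphism.
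\end{proof}

To check (B1)--(B3), we compare $\gamma$ with a path made of two rays, $\hat\gamma(t)=p_\pm+te_\pm$ for $\pm t>0$. By linearity and \eqref{table},
\begin{equation}\label{xlocal}
x=\frac A\rho\,p_++\frac B\rho\,p_-+Ae_+-Be_-+AB\,h,\qquad h=w+2\int_\R\frac{\gamma(t)-\hat\gamma(t)}{\rho_t^3}\,dt,
\end{equation}
and consequently
\begin{equation}\label{xilocal}
2\xi=e_-^\perp\log A+e_+^\perp\log B-\frac{(p_+-p_-)^\perp}{\rho}+\tfrac12(r^2h^\perp)^*.
\end{equation}

\begin{lem}\label{boundary}
Conditions {\rm(B1)} and {\rm(B2)} hold.
\end{lem}

\begin{proof}
Fix $t_*\in\R$, and translate $t$ and $H$ so that $t_*=0$. Choose $\hat\gamma$ equal to $\gamma$ near $0$. Then $h$ is a smooth function of $(H,q)$ near $(0,0)$, where $q=r^2$. So is $(qh)^*$, because
\[
d(qh)^*=\tfrac12h_H\,dq-2(qh)_q\,dH.
\]
In each of the three cases below we use coordinates in which $H$ and $q$ are polynomials. We write $F\approx G$ if $F/G$ is smooth and positive in these coordinates up to the boundary, and $F\equiv G$ if $F-G$ is smooth. Put $h_i=\langle\nu_i,h\rangle$.

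\begin{enumerate}[(i)]
\item \textit{The point $\gamma(0)$ is interior to an edge $E_i$.} Use $(H,q)$, with $q\ge0$. By \eqref{xlocal},
\[
x=\gamma(0)+He_i+\tfrac14qh,\qquad \ell_i=\tfrac14qh_i.
\]
Here $h_i>0$, since $\langle\nu_i,\gamma-\hat\gamma\rangle=\ell_i\circ\gamma$ is non-negative, and positive on an interval. Thus $r^2\approx\ell_i$, and \eqref{xilocal} gives $2\xi\equiv\nu_i\log\ell_i$.

\item \textit{The path passes continuously through the vertex $E_i\cap E_{i+1}$.} Use $(A,B)$, with $A,B\ge0$. Then
\[
\ell_i=A(1+Bh_i),\qquad \ell_{i+1}=B(1+Ah_{i+1}).
\]
Thus $r^2\approx\ell_i\ell_{i+1}$ and $2\xi\equiv\nu_i\log\ell_i+\nu_{i+1}\log\ell_{i+1}$.

\item \textit{The path jumps across $E_k$.} Now $p_+-p_-=\Lambda_ke_k$ and $e_\pm=e_{k\pm1}$. Use $(\rho,s)$, with $\rho\ge0$ and $0\le s\le1$, where $A=\rho s$ and $B=\rho(1-s)$. Then
\begin{gather*}
\ell_k=\rho\big(1+\rho s(1-s)h_k\big),\\
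\ell_{k-1}=s\big(\Lambda_k+n_k\rho+\rho^2(1-s)h_{k-1}\big),\qquad
\ell_{k+1}=(1-s)\big(\Lambda_k+n_k\rho+\rho^2s\,h_{k+1}\big).
\end{gather*}
The segment $\rho=0$ is mapped onto $E_k$. Near it $\ell_k\approx\rho$, $\ell_{k-1}\approx s$, $\ell_{k+1}\approx1-s$ and $1/\rho\equiv1/\ell_k$. Thus $r^2\approx\ell_{k-1}\ell_k^2\ell_{k+1}$ and, using $\nu_{k-1}+\nu_{k+1}=n_k\nu_k$,
\[
2\xi\equiv\nu_{k-1}\log\ell_{k-1}+\nu_{k+1}\log\ell_{k+1}+\nu_k\Big(n_k\log\ell_k-\frac{\Lambda_k}{\ell_k}\Big).
\]
\end{enumerate}

The displayed formulas show that the Jacobian of $x$ in the chosen coordinates is non-zero at the origin in (i) and (ii), and along $\rho=0$ in (iii). They also show that the sides of the coordinate domain correspond to the sides of $P$. By the inverse function theorem and Lemma~\ref{diffeo}, these are smooth coordinates on $P$ near the image points. So $\approx$ and $\equiv$ may be read on $P$. Every point of $\partial P$ occurs in one of the three cases. The relations for $\xi=\nabla u$ now give (B1), and those for $r^2=1/\det(\Hess u)$ give (B2).
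\end{proof}

For (B3), choose $\hat\gamma$ equal to $\gamma$ for large $|t|$, so that $e_-=e_1$ and $e_+=e_d$. As $\rho\to\infty$ we have $h-w=O(\rho^{-3})$ and $|dh|=O(\rho^{-4})$. Hence $(r^2(h-w))^*$ has gradient $O(\rho^{-3})$, and is bounded. Now \eqref{xilocal} gives
\[
2\langle\xi,e_d\rangle=n(\log A+bH)+O(1),\qquad 2\langle\xi,-e_1\rangle=n(\log B-aH)+O(1).
\]
If $H\ge0$ then $A\ge\rho/2$, and if $H\le0$ then $B\ge\rho/2$. Since $|x|\to\infty$ forces $\rho\to\infty$, this proves (B3). Theorem~\ref{ansatz} and Proposition~\ref{criterion} complete the proof.
\end{proof}

\begin{rmk}\label{same}
The path $\gamma$ is a finite combination of translates of the functions in \eqref{table}. So, up to a constant,
\[
\xi=\nu_d\log r+\frac12\sum_{i=1}^{d-1}(\nu_i-\nu_{i+1})\log(H-t_i+\rho_{t_i})-\frac12\sum_{k\in I}\frac{\Lambda_k\nu_k}{\rho_{t_k}}-\frac H2\,w^\perp.
\]
This is the formula of \cite[Theorem 3.1]{Fen24}, where the edges are numbered in the opposite order and the parameter is $\nu=-\frac12w^\perp$.
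\end{rmk}

We turn to the remaining end. The model metrics $g_{a,b}$ on $\C^2$ are given by \eqref{metric} with
\[
x=\big(A(1+aB),\,B(1+bA)\big).
\]
This is the case of Theorem~\ref{construction} in which $P$ is a quadrant. The metric $g_{0,0}$ is flat. For $a,b>0$ one obtains Donaldson's \textit{generalized Taub-NUT metrics} \cite{Don09b}, and when exactly one of $a,b$ vanishes one obtains Weber's \textit{exceptional Taub-NUT metrics} \cite{Web22}. We use the smooth coordinates
\[
z_j=R_je^{\ii\psi_j},\qquad R_1=\sqrt{2A},\quad R_2=\sqrt{2B},
\]
where $\psi_1,\psi_2$ are the angle variables of $\C^2$. Note that $|z|^2=2\rho$. Let $\Gamma\subset U(2)$ be the kernel of the map $\T^2\to\T^2$ given by $\theta=\psi_1\nu_1+\psi_2\nu_d$. Since $\nu_1$ and $\nu_d$ are primitive, $\Gamma$ is cyclic of order $n$ and acts freely away from the origin. Put $g_0=n\,g_{a,b}$; a dilation identifies it with $g_{a/n,b/n}$.

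\begin{thm}\label{asymptotics}
The metrics $g$ of Theorem~\ref{construction} are complete, and different pairs $(a,b)$ give different metrics. Outside compact sets, $X$ is equivariantly diffeomorphic to $\C^2/\Gamma$ in such a way that:
\begin{enumerate}[(1)]
\item if $a=b=0$, then $\partial^j(g-g_0)=O(|z|^{-2-j})$ for all $j\ge0$, so the end is ALE;
\item if $a,b>0$, then $|g-g_0|_{g_0}=O(|z|^{-2})$, with $g_0$ a generalized Taub-NUT metric;
\item if exactly one of $a,b$ vanishes, then $|g-g_0|_{g_0}=O(|z|^{-1})$, with $g_0$ an exceptional Taub-NUT metric.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sy^p$ denote the smooth functions of $A,B\ge0$, defined for large $\rho$, whose derivatives of each order $j\ge0$ are $O(\rho^{p-j})$. Again take $\hat\gamma$ equal to $\gamma$ for large $|t|$. Since $\rho_t^2=\rho^2-2t(A-B)+t^2$, the components of $h-w$ lie in $\Sy^{-3}$. Place the origin where the lines through $E_1$ and $E_d$ meet, so that $p_+=c_1e_d$ and $p_-=-c_2e_1$ for constants $c_1,c_2$. Writing $x=y_1e_d-y_2e_1$, the identity \eqref{xlocal} becomes
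\[
y_1=A(1+aB+\epsilon_1),\quad y_2=B(1+bA+\epsilon_2),\qquad
\epsilon_1\in\frac{c_1}\rho+B\,\Sy^{-3},\quad \epsilon_2\in\frac{c_2}\rho+A\,\Sy^{-3}.
\]
In particular $\epsilon_1,\epsilon_2\in\Sy^{-1}$. For large $\rho$, case (i) of Lemma~\ref{boundary} shows that $(A,B)$ are smooth coordinates on $P$, and we have $\ell_1=ny_1\approx A$ and $\ell_d=ny_2\approx B$. So, with $\theta=\psi_1\nu_1+\psi_2\nu_d$, the map $z$ identifies the end of $X$ smoothly with that of $\C^2/\Gamma$.

\medskip

The coordinates $(R_1,R_2)$ are conformal, because $H+\ii r=\frac12(R_1+\ii R_2)^2$. Also $\det(e_d,-e_1)=n$ and $\langle x,d\theta\rangle=n(y_1d\psi_1+y_2d\psi_2)$. So \eqref{metric} reads
\begin{equation}\label{N}
\frac gn=\det N\,(dR_1^2+dR_2^2)+\frac{|\eta N|^2}{\det N},\qquad
N_{jk}=\frac1{R_j}\frac{\partial y_j}{\partial R_k},
\end{equation}
where $\eta$ is the row vector $(R_1d\psi_1,R_2d\psi_2)$. The same formula gives $g_0/n$ when $N$ is replaced by its value $N_0$ for $\epsilon_1=\epsilon_2=0$. Explicitly,
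\begin{equation}\label{NN}
N_0=\begin{pmatrix}1+aB&\frac r2a\\[2pt] \frac r2b&1+bA\end{pmatrix},\qquad
N-N_0=\begin{pmatrix}\partial_A(A\epsilon_1)&\frac r2\partial_B\epsilon_1\\[2pt] \frac r2\partial_A\epsilon_2&\partial_B(B\epsilon_2)\end{pmatrix}=O(\rho^{-1}).
\end{equation}
As $\det N_0=1+aB+bA$, the matrix $N_0^{-1}$ is bounded in cases (1) and (2). In case (3) it is $O(\rho^{1/2})$: if, say, $b=0$, then $ar/(1+aB)\le\sqrt{aA}$. Hence $N=N_0(\mathrm{Id}+M)$, with $M=O(|z|^{-2})$ in cases (1) and (2), and $M=O(|z|^{-1})$ in case (3). Replacing $N_0$ by $N_0(\mathrm{Id}+M)$ changes the value of each of the two non-negative terms of \eqref{N}, on any vector, by a factor $1+O(|M|)$. This proves (2), (3), and the case $j=0$ of (1).

\medskip

For the derivatives in (1), put $Q=NN^{\mathsf T}/\det N-(\det N)\,\mathrm{Id}$, and rewrite \eqref{N} as
\[
\frac gn-|dz|^2=(\det N-1)\,|dz|^2+\sum_{j,k}\frac{Q_{jk}}{R_jR_k}\,\mathrm{Im}(\bar z_j\,dz_j)\,\mathrm{Im}(\bar z_k\,dz_k).
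\]
By \eqref{NN}, $\det N-1$ and $Q_{jj}$ lie in $\Sy^{-1}$, and $Q_{12}/r\in\Sy^{-2}$. On $A=0$ we have $y_2=B+c_2$, so $N$ is diagonal with $N_{22}=1$, and $Q_{11}=0$. Therefore $Q_{11}/A\in\Sy^{-2}$: the bounds are clear where $A\ge B$, and elsewhere $Q_{11}/A=\int_0^1(\partial_AQ_{11})(\sigma A,B)\,d\sigma$. Likewise $Q_{22}/B\in\Sy^{-2}$. Thus every $Q_{jk}/(R_jR_k)$ lies in $\Sy^{-2}$. The Cartesian derivatives of order $j$ of an element of $\Sy^p$ are $O(|z|^{2p-j})$, and (1) follows.

\medskip

Since $g_0\ge dR_1^2+dR_2^2$, the remaining end is complete. The cusps are complete by Definition~\ref{PT}. Finally, $g$ determines the function $r=\det(u^{ij})^{1/2}$ on $P^\circ$, and, up to a constant, its harmonic conjugate $H$ for the quotient metric. So it determines $w=\lim_{r\to\infty}4x(H,r)/r^2$.
\end{proof}

\begin{ex}
Let $P=\{x_1\ge0,\ x_2\ge0,\ x_1+x_2\ge\Lambda\}$ and let $D$ be the exceptional curve, so that $X_\C\setminus D=\C^2\setminus\{0\}$. Here $\gamma$ itself consists of two rays, and
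\[
x=\Big(1+\frac\Lambda\rho\Big)(A,B)+AB\,(a,b),\qquad
V=\frac{1+aB+bA}{2\rho}+\frac{\Lambda}{2\rho^2}+\frac{\Lambda(a+b)\,r^2}{4\rho^3}.
\]
For $a=b=0$ this is the metric of \cite{FYZ16}, called the Hwang-Singer metric in \cite{Fen24}. The first term of $V$ belongs to the model, so the rates in (1) and (2) are attained. The last term also shows that, for $w\ne0$, the remainder $O(\rho^{-2})$ displayed for $V$ in the proof of \cite[Theorem 3.2]{Fen24} should be $O(\rho^{-1})$. This does not affect the statement of that theorem.
\end{ex}

\section{Appendix: Proof of the boundary criterion}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Fix a vertex of $P$. After an integral affine change of variables, its two edges are $x_1=0$ and $x_2=0$. Over the complement of the other edges, $\zeta_j=\sqrt{2x_j}\,e^{\ii\theta_j}$ are smooth coordinates on $X$, and such charts cover $X$. In the corresponding affine chart of $X_\C$, the map $\Psi_u$ has components $Z_j=e^{\xi_j+\ii\theta_j}$. The Legendre transform $\phi=\langle x,\xi\rangle-u$ satisfies $\omega=2\ii\partial\bar\partial\phi$.

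\medskip

\textit{Away from $D$.} By (B1), $\phi$ is smooth, and $Z_j$ is $\zeta_j$ times a smooth positive function of $x$. The Jacobian of $\zeta\mapsto Z$ is $|Z_1Z_2|^2\det(\Hess u)$, which is positive by (B2). So $\Psi_u$ extends to a local diffeomorphism on $X\setminus D$, and the complex structure $J$ extends with it. The tensor $g_u=\omega(\cdot,J\cdot)$ is then smooth, non-degenerate and non-negative, so it is a K\"ahler metric.

\medskip

\textit{Near a point of $D$.} At most one of the two edges belongs to $D$; let it be $x_1=0$, and write $\tau=x_1$. By (B1),
\[
T=-\xi_1=\frac\alpha\tau-\beta\log\tau+f_1,\qquad Z_2=\zeta_2e^{f_2},\qquad \phi=\alpha\log\tau+f_3,
\]
with $\alpha>0$ and the $f_j$ smooth in $x$. On $\tau=0$ we have $\tau^2x_2\det(\Hess u)=\alpha x_2u_{22}$. So by (B2) the Jacobian $|Z_2|^2u_{22}$ of $\zeta_2\mapsto Z_2$ is positive there, and we may regard the $f_j$ as smooth functions of $(\tau,Z_2)$. For fixed $Z_2$ and small $\tau$, the function $|Z_1|=e^{-T}$ increases strictly from $0$. Hence $\Psi_u$ extends across $D$ as a local homeomorphism.

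Let $\mathcal A$ be the algebra of functions $F(\tau,\tau\log\tau,Z_2)$, with $F$ smooth on a fixed small closed box. Its elements are bounded, and it is preserved by $\tau\partial_\tau$, $\partial_{Z_2}$ and $\partial_{\bar Z_2}$. The functions $\tau T$ and $\tau^2T_\tau$ are invertible in $\mathcal A$, since they equal $\alpha$ and $-\alpha$ on $\tau=0$. Therefore the vector fields
\[
T\partial_T=\frac{\tau T}{\tau^2T_\tau}\,\tau\partial_\tau,\qquad
\partial_{Z_2}\big|_T=\partial_{Z_2}\big|_\tau-\frac{\tau\,\partial_{Z_2}f_1}{\tau^2T_\tau}\,\tau\partial_\tau,
\]
and the conjugate of the second, map $\mathcal A+\R\log\tau$ into $\mathcal A$. Together with $T\partial_{\theta_1}$, which annihilates these functions, they form a frame with constant brackets and constant $g_{\rm cusp}$-inner products. So all covariant derivatives of $\phi$ of positive order are bounded, and $\phi=O(\log T)$. In particular $g_u\le Cg_{\rm cusp}$. The reverse bound follows because the volume forms are comparable: by (B2), that of $g_u$ is
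\[
\frac{d\xi\,d\theta}{\det(\Hess u)}\asymp\tau^2x_2\,d\xi\,d\theta\asymp T^{-2}|Z_2|^2\,d\xi\,d\theta,
\]
and the last expression is the volume form of $g_{\rm cusp}$.

\medskip

\textit{Conclusion.} The vectors $e_d$ and $-e_1$ pair non-negatively with every $\nu_i$, so their characters are holomorphic functions on $X_\C$. Their moduli pull back to $e^{\langle\xi,e_d\rangle}$ and $e^{\langle\xi,-e_1\rangle}$. By (B3), the local homeomorphism $\Psi_u:X\to X_\C$ is therefore proper, and so it is a covering. It has degree one because $\nabla u$ is injective, and it restricts to a biholomorphism $X\setminus D\to X_\C\setminus D$.

Let $\phi_P$ be the Legendre transform of $u_P$. It is a smooth potential for $\omega_0$ on the whole affine chart, with $\omega_0=2\ii\partial\bar\partial\phi_P$. As a function of $\xi$, the difference $\varphi=2(\phi-\phi_P)$ does not depend on which vertex is the origin. So $\varphi$ is smooth on $X_\C\setminus D$, and it has the properties required in Definition~\ref{PT}.
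\end{proof}

\end{document}
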